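\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}
\usepackage{times}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Pc}{\mathcal P}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\Id}{{\rm Id}}
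\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\nA}[1]{[\![ #1 ]\!]}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Reducibility on the sphere by a single contraction]
{Reducibility of the Schr\"odinger equation on the sphere by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the reducibility theorem of Feola and Gr\'ebert for the
Schr\"odinger equation on $\Sp^n$, forced quasi-periodically by a Hermitian
perturbation of order less than $1/2$ which satisfies a parity condition. The
conjugacy and the normal form come from one application of the Banach fixed point
theorem, in the spirit of Alazard and Shao. The proof uses no KAM iteration, no
preliminary regularization, and no off-diagonal decay of multiplication operators.
\end{abstract}

\maketitle
\tableofcontents

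\section{Introduction}

This article gives a new proof of the theorem of Feola and Gr\'ebert \cite{FG} on the
reducibility of quasi-periodically forced Schr\"odinger equations on the sphere. We
begin with their model on $\Sp^2\subset\R^3$; general perturbations on $\Sp^n$ are
treated in Section \ref{sec:abstract}. The equation is
\begin{equation}\label{LS}\tag{LS}
\ii\pa_tu=\Delta u+\eps\Pc(\om t)u\,,\qquad
\Pc(\vphi):=\tfrac12\big(W(\vphi,x)J+JW(\vphi,x)\big)+V(\vphi,x)\,.
\end{equation}
Here $\Delta$ is the Laplace--Beltrami operator and $\om\in\Oc_0:=[1/2,3/2]^d$,
$d\ge1$. The operator $J:=(-\ii\pa_\phi)^\alpha$ multiplies a spherical harmonic of
azimuthal number $j$ by ${\rm sign}(j)|j|^\alpha$. The potentials $V,W$ are real
functions on $\T^d\times\Sp^2$, where $\T:=\R/2\pi\Z$. We write $\T^d_\sigma$ for the
complex strip $|{\rm Im}\,\vphi|<\sigma$. A solution in $H^{s'}$, $s'\ge0$, is a
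continuous curve in $H^{s'}$ which satisfies the equation in $H^{-2}$.

\begin{theorem}\label{thm:main}
Let $0<\delta<1$, $0\le\alpha<1/2$ and $s,\sigma>0$. Suppose that $V$ and $W$ are odd
in $x$ and extend to analytic maps $\T^d_\sigma\to H^{s+5}(\Sp^2)$. There are
$\eps_0,C_\star>0$ and, for $0<\eps\le\eps_0$, closed sets $\Oc_\eps\subset\Oc_0$ with
\begin{equation}\label{measure}
\meas(\Oc_0\setminus\Oc_\eps)\le\eps^\delta\,,
\end{equation}
which have the following property. To each $\om\in\Oc_\eps$ correspond isomorphisms
$\Psi(\vphi)\in\Lc(H^s)$, analytic in $\vphi\in\T^d_{\sigma/2}$, and a Hermitian
operator $Z\in\Lc(H^s,H^{s+1-\alpha})$ commuting with $\Delta$, such that
\begin{itemize}
\item $\Psi(\vphi)$ is unitary on $L^2$ for real $\vphi$;
\item for $0\le s'\le s$,
\begin{equation}\label{size}
\|\Psi(\vphi)-\Id\|_{\Lc(H^{s'})}+\|\Psi(\vphi)^{-1}-\Id\|_{\Lc(H^{s'})}
\le C_\star\eps^{1-\delta}\,;
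\end{equation}
\item $u$ is a solution of \eqref{LS} in $H^{s'}$ exactly when
$v(t):=\Psi(\om t)u(t)$ is a solution in $H^{s'}$ of
\begin{equation}\label{reduced}
\ii\pa_tv=\Delta v+\eps Zv\,.
\end{equation}
\end{itemize}
One can take $C_\star=1$ if $V$ and $W$ are small enough in $H^{s+5}$ on
$\T^d_{3\sigma/4}$.
\end{theorem}

The flow of \eqref{reduced} is isometric and almost periodic in every Sobolev space,
so the theorem has the usual dynamical consequence.

\begin{corollary}
Let $\om\in\Oc_\eps$, $0\le s'\le s$ and $u_0\in H^{s'}$. Then \eqref{LS} has a unique
solution in $H^{s'}$ with $u(0)=u_0$. It is almost periodic, and for all $t\in\R$
\[
(1-C\eps^{1-\delta})\|u_0\|_{H^{s'}}\le\|u(t)\|_{H^{s'}}
\le(1+C\eps^{1-\delta})\|u_0\|_{H^{s'}}\,.
\]
\end{corollary}

\begin{remark}\label{rem:statement}
Theorem \ref{thm:main} is \cite[Theorem 1.1]{FG}, with two corrections without which
that statement is false.

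(a) The perturbation is written $WJ+V$ in \cite{FG}, and the abstract theorem applied
to it there assumes that it is Hermitian. This is necessary, because the conclusion
implies conservation of the $L^2$ norm. It is not automatic, because $x_1J$
annihilates the constants and $Jx_1$ does not. Our $\Pc$ is always Hermitian, and it
equals $WJ+V$ whenever the latter is Hermitian.

(b) The bound \eqref{size} is printed in \cite{FG} with $C_\star=1$ for all potentials,
although the proof there produces constants. Remark \ref{rem:constant} shows that a
constant is needed in \eqref{measure} or in \eqref{size}.
\end{remark}

The KAM approach to reducibility for PDEs goes back to Kuksin \cite{Kuk}. We mention
\cite{BG} for unbounded perturbations in one dimension, \cite{DLSV} for periodic
forcing with multiple eigenvalues, and \cite{EK,GP} for bounded potentials in higher
dimension. Since \cite{BBM}, unbounded perturbations are usually treated in two stages:
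the perturbation is first made bounded or smoothing, and then removed by a KAM
iteration. Both \cite{FG} and its sequel by Feola, Gr\'ebert and Nguyen \cite{FGN}
proceed in this way. The sequel uses pseudo-differential calculus to reach Zoll
manifolds and order $1/2$ without a parity condition. It requires smooth symbols, so it
does not contain Theorem \ref{thm:main}, and we do not reprove it.

Our method comes from another line of work. H\"ormander \cite{Hor} observed that Bony's
paraproducts \cite{Bony} can replace a Nash--Moser scheme, and Delort \cite{Del} used
them to construct periodic solutions. Alazard and Shao \cite{AS1,AS2} turned several
KAM problems into ordinary fixed point problems. We take three ideas from them: the
paraproduct form of the conjugacy equation, the extension of the inverse of the
homological operator to all frequencies, and the final argument in which the error is
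bounded by a small multiple of itself. The closest result is the matrix reducibility
theorem of \cite{AS2}, where $\om\cdot\pa_\vphi$ plus a finite matrix, odd in $\vphi$,
is conjugated to $\om\cdot\pa_\vphi$. Here the perturbation is unbounded, the
multiplicities tend to infinity, and the small divisors depend on an unknown normal
form which has to be Hermitian. Our contribution is to fit these three features into
one elementary contraction.

\medskip
\noindent{\bf Scheme of the proof.}
With $P:=\eps\Pc$, and with $\eps$ absorbed in $Z$, we solve directly the equation
\begin{equation}\label{conj}
-\ii\om\cdot\pa_\vphi U+[\Delta,U]+PU-UZ=0
\end{equation}
for $U=\Psi^{-1}$ and $Z$. There are three ingredients.
\begin{itemize}
\item[1)] We measure $P$ in an operator norm, and $U-\Id$ in the graph norm of
$[\Delta,\cdot]$. Thanks to the gaps in the spectrum of $\Delta$, products are bounded
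in these norms (Lemma \ref{lem:product}). This replaces the regularization step and
the decay norms of \cite{FG}.
\item[2)] We solve the homological equation by integrating along the unitary group of
$\Delta+Z$ (Lemma \ref{lem:homo}). The formula is that of Bhatia, Davis and McIntosh
\cite{BDM}; see \cite{DLS} for its use in driven quantum systems. It does not see the
size of the blocks, so the three regimes of indices in \cite{FG} are not needed.
\item[3)] Small divisors cost $r$ derivatives in $\vphi$, for some fixed $r$. If $U$ is
written as a paraproduct, the nonlinear terms built from objects with $r$ derivatives
have $2r$ derivatives (Lemma \ref{lem:para}). The loss is thus recovered, and a
contraction replaces the KAM iteration. For absolutely convergent Fourier series this
gain is just the triangle inequality.
\end{itemize}
The fixed point exists for every $\om$, and frequencies are discarded only once, at the
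end. The proof is contained in Sections \ref{sec:setting}--\ref{sec:fixed} and uses
only textbook facts. Like the argument of \cite{FG}, it gives a normal form which gains
$1-2\alpha$ derivatives. The gain $1-\alpha$ stated in \cite[Theorem 1.1]{FG} rests on
a cancellation specific to \eqref{LS}, which we prove in Appendix \ref{app}.

\section{Functional setting}\label{sec:setting}

We fix $n,d\ge1$, $s\ge1$, $\sigma\ge0$, a compact set $\Oc\subset\R^d$, and
\begin{equation}\label{parameters}
0\le\alpha<\tfrac12\,,\qquad\beta:=1-2\alpha\,,\qquad
\tau:=(d+1)(1+2n/\beta)\,,\qquad r:=2\tau+2\,.
\end{equation}
The notation $a\lesssim b$ means $a\le Cb$, with $C$ depending only on $n,d,s,\alpha$
and $\max_{\Oc}|\om|$. We set $\jp{x}:=1+|x|$. For a map $f$ from $\Oc$ to a normed
space and $\gamma>0$ we put
$|f|^{\gamma,\Oc}:=\sup_{\Oc}|f|+\gamma\,{\rm Lip}_{\Oc}(f)$.

\subsection{Spaces of functions}
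Let $\Pi_k$, $k\ge0$, be the orthogonal projector of $L^2(\Sp^n;\C)$ onto the space
$E_k$ of spherical harmonics of degree $k$. On $E_k$ we have
$-\Delta=\lambda_k:=k(k+n-1)$. Moreover $\dim E_k\lesssim\jp k^{n-1}$ and
\begin{equation}\label{gap}
|\lambda_k-\lambda_{k'}|\ge|k-k'|(k+k')\ge\tfrac12|k-k'|\jp k\,.
\end{equation}
We set $\D:=\sum_k\jp k\Pi_k$ and $\|u\|_{H^\rho}:=\|\D^\rho u\|_{L^2}$ for
$\rho\in\R$. The symbol $\|\cdot\|$ stands for the norm of $L^2$ or of $\Lc(L^2)$.

\subsection{Linear operators}
An operator $B$ is identified with the matrix of its blocks $B_{kk'}:=\Pi_kB\Pi_{k'}$.
Its block-diagonal part is $B^{\rm d}:=\sum_kB_{kk}$, and $B^{\rm o}:=B-B^{\rm d}$.
The commutator $[\Delta,B]$ is the matrix with blocks
$(\lambda_{k'}-\lambda_k)B_{kk'}$.

\begin{definition}
The Banach spaces $\B$ and $\A$ consist of the matrices for which, respectively,
\begin{align}
|B|&:=\sup_{\alpha-s\le\rho\le s}\|B\|_{\Lc(H^\rho,H^{\rho-\alpha})}
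+\sup_k\,\jp k^\beta\|B_{kk}\|<\infty\,,\label{normB}\\
\nA X&:=|X|+\big|[\Delta,X]\big|<\infty\,.\label{normA}
\end{align}
A Hermitian block-diagonal element of $\B$ is said to be in \emph{normal form}.
\end{definition}

Both norms are invariant under taking adjoints. If $Q$ is block-diagonal, it commutes
with $\D$ and $\Delta$, and we have
\begin{equation}\label{blockdiag}
|QB|,\ |BQ|\le\|Q\|\,|B|\,,\qquad \|Q\|\le|Q|=\nA Q\,,\qquad|B^{\rm d}|\le|B|\,.
\end{equation}

\begin{lemma}\label{lem:product}
Let $X,X'\in\A$ and $B\in\B$.
\begin{itemize}
\item[(i)] $X$ maps $H^\rho$ to $H^{\rho+\beta}$ for $0\le\rho\le s$, and $H^\rho$ to
itself for $|\rho|\le s$ and for $\rho=\pm2$. The corresponding norms are
$\lesssim\nA X$.
\item[(ii)] $|XB|+|BX|\lesssim\nA X\,|B|$ and $\nA{XX'}\lesssim\nA X\nA{X'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\alpha-s\le\rho\le s$ and $K:=\D^{\rho-\alpha}[\Delta,X]\D^{-\rho}$, so that
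$\|K\|\le\nA X$. The blocks of $\D^{\rho+1-\alpha}X^{\rm o}\D^{-\rho}$ are
$m_{kk'}K_{kk'}$, where $m_{kk}=0$ and $m_{kk'}=\jp k/(\lambda_{k'}-\lambda_k)$
otherwise. By \eqref{gap}, $\sum_{k'}m_{kk'}^2\lesssim1$. The Cauchy--Schwarz
inequality, used as in \cite{Pos}, gives
\[
\sum_k\Big\|\sum_{k'}m_{kk'}K_{kk'}u\Big\|^2\lesssim
\sum_{k,k'}\|\Pi_kK\Pi_{k'}u\|^2=\sum_{k'}\|K\Pi_{k'}u\|^2\le\|K\|^2\|u\|^2\,.
\]
Hence
\begin{equation}\label{gain}
\|X^{\rm o}\|_{\Lc(H^\rho,H^{\rho+1-\alpha})}\lesssim\nA X\,,\qquad
\alpha-s\le\rho\le s\,.
\end{equation}
Since $X^{\rm d}$ gains $\beta\le1-\alpha$ derivatives, (i) holds for $0\le\rho\le s$.
The case $\rho=2$ follows from $\Delta X=X\Delta+[\Delta,X]$, and negative $\rho$ by
taking adjoints.

By (i), the first term of $|XB|$ is $\lesssim\nA X|B|$. For the second, write
$(XB)_{kk}=X_{kk}B_{kk}+(X^{\rm o}B)_{kk}$. By \eqref{gain}, $X^{\rm o}B$ maps
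$H^\alpha$ to $H^{1-\alpha}$, so both summands have norm
$\lesssim\jp k^{2\alpha-1}\nA X|B|$. Taking adjoints gives the bound for $BX$. Finally
$[\Delta,XX']=[\Delta,X]X'+X[\Delta,X']$.
\end{proof}

\noindent{\bf Time-dependent operators.}
For $0\le p\le2r$, let $\B_p$ and $\A_p$ be the spaces of Fourier series
$B(\vphi)=\sum_{l\in\Z^d}\widehat B(l)e^{\ii l\cdot\vphi}$ with the norms
\[
|B|_p:=\sum_l\jp l^pe^{\sigma|l|}|\widehat B(l)|\,,\qquad
\nA X_p:=\sum_l\jp l^pe^{\sigma|l|}\nA{\widehat X(l)}\,.
\]
The weights are submultiplicative, so Lemma \ref{lem:product}(ii) holds for these
norms too. Adjoints are taken pointwise for real $\vphi$, and $B$ is Hermitian if
$B^*=B$. We write
\[
\Diag B:=\widehat B(0)^{\rm d}\,,\qquad B^\perp:=B-\Diag B\,.
\]

\subsection{Paraproducts}
For operator-valued Fourier series we define
\[
T_FX:=\sum_{|m|\le|l|}\widehat F(m)\widehat X(l)\,e^{\ii(m+l)\cdot\vphi}\,,\qquad
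R(P,F,X):=P\,T_FX-T_{PF}X\,.
\]
Observe that $T_{\Id}X=X$, and that $R(P,F,X)=0$ if $P$ does not depend on $\vphi$.

\begin{lemma}\label{lem:para}
For $0\le p\le 2r$ we have
\begin{gather}
\nA{T_FX}_p\lesssim\nA F_0\nA X_p\,,\qquad|T_FY|_p\lesssim\nA F_0|Y|_p\,,\qquad
|T_YX|_p\lesssim|Y|_0\nA X_p\,,\label{para1}\\
|R(P,F,X)|_{2r}\lesssim|P|_{2r}\nA F_r\nA X_r\,.\label{para2}
\end{gather}
The last bound also holds for $F=\Id$, with $\nA F_r$ replaced by $1$.
\end{lemma}

\begin{proof}
In view of Lemma \ref{lem:product}(ii) and of the submultiplicativity of
$e^{\sigma|l|}$, only the polynomial weights have to be compared. If $|m|\le|l|$ then
$\jp{m+l}\le2\jp l$, which gives \eqref{para1}. Next,
\[
R(P,F,X)=\sum_{q,m,l}\big(\mathbf 1_{|m|\le|l|}-\mathbf 1_{|q+m|\le|l|}\big)
\widehat P(q)\widehat F(m)\widehat X(l)\,e^{\ii(q+m+l)\cdot\vphi}\,.
\]
In a nonzero term $|l|$ lies between $|m|$ and $|q+m|$, so $\big||l|-|m|\big|\le|q|$.
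Therefore $\jp{q+m+l}\le2\jp q\min(\jp m,\jp l)$, and
$\jp{q+m+l}^{2r}\le4^r\jp q^{2r}\jp m^r\jp l^r$.
\end{proof}

\section{An abstract reducibility theorem and its application to (LS)}
\label{sec:abstract}

\subsection{The abstract theorem}

\begin{theorem}[Reducibility]\label{thm:redu}
There is $\kappa_0>0$, depending only on $n,d,s,\alpha$ and $\max_\Oc|\om|$, with the
following property. Let $0<\gamma\le1/2$, and let $P:\Oc\to\B_{2r}$ be a Lipschitz
family of Hermitian operators such that
\[
\kappa:=\gamma^{-1}|P|_{2r}^{\gamma,\Oc}\le\kappa_0\,.
\]
Then one can find
\begin{itemize}
\item[(i)] a closed set $\Oc_\infty\subset\Oc$ with
$\meas(\Oc\setminus\Oc_\infty)\lesssim\gamma$;
\item[(ii)] a family $Z:\Oc\to\B$ in normal form with
$|Z|^{\gamma,\Oc}\lesssim\kappa\gamma$;
\item[(iii)] a family of invertible operators $U:\Oc\to\Id+\A_r$ with
$\nA{U^{\pm1}-\Id}_r^{\gamma,\Oc}\lesssim\kappa$,
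\end{itemize}
such that, for $\om\in\Oc_\infty$, equation \eqref{conj} holds and $U(\vphi)$ is
unitary on $L^2$ for real $\vphi$.
\end{theorem}

The proof occupies Sections \ref{sec:homo} and \ref{sec:fixed}. No width of analyticity
is lost, and the choice $\sigma=0$ covers perturbations of finite smoothness in time.

\subsection{Application to (LS) on the sphere}
Take $\Oc=\Oc_0$ and consider
\begin{equation}\label{LS2}\tag{LS2}
\ii\pa_tu=\Delta u+\eps\Pc(\om;\om t)u\,,\qquad x\in\Sp^n\,,
\end{equation}
where $\Pc:\Oc_0\to\B_{2r}$ is any Lipschitz family of Hermitian operators.

\begin{theorem}\label{thm:sphere}
Let $0<\delta<1$ and let $\eps>0$ be small enough. There is a closed set
$\Oc_\eps\subset\Oc_0$ satisfying \eqref{measure} and, for $\om\in\Oc_\eps$, there are
$Z\in\Lc(H^s,H^{s+\beta})$ in normal form and an invertible $\Psi\in\Id+\A_r$, unitary
on $L^2$ for real $\vphi$, with the following properties. For $0\le s'\le s$ and
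$|{\rm Im}\,\vphi|\le\sigma$,
\begin{equation}\label{size2}
\|\Psi(\vphi)^{\pm1}-\Id\|_{\Lc(H^{s'},H^{s'+\beta})}
\lesssim|\Pc|_{2r}^{1,\Oc_0}\,\eps^{1-\delta}\,,
\end{equation}
and $u$ solves \eqref{LS2} in $H^{s'}$ exactly when $\Psi(\om t)u$ solves
\eqref{reduced} in $H^{s'}$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:redu} to $P=\eps\Pc$ with $\gamma=c\eps^\delta$, where $c>0$ is
a constant for which (i) implies \eqref{measure}. Then
$\kappa\lesssim|\Pc|_{2r}^{1,\Oc_0}\eps^{1-\delta}$. Set $\Psi:=U^{-1}$ and write the
normal form as $\eps Z$. Lemma \ref{lem:product}(i) gives \eqref{size2}. It also shows
that $U(\om t)^{\pm1}$ is $C^1$ in $t$, with values in $\Lc(H^{s'})$ and in
$\Lc(H^{-2})$. So $v\mapsto Uv$ is a bijection of $C^0(\R;H^{s'})\cap C^1(\R;H^{-2})$,
and on this space \eqref{conj} gives
\[
(\ii\pa_t-\Delta-\eps\Pc)(Uv)=U(\ii\pa_t-\Delta-\eps Z)v\,.\qedhere
\]
\end{proof}

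\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the spaces of Section \ref{sec:setting} with $n=2$ and with $(s+1,\sigma/2)$ in
place of $(s,\sigma)$. Since $H^{s+5}$ is an algebra, duality and interpolation show
that multiplication by $f\in H^{s+5}$ is bounded on $H^\rho$ for $|\rho|\le s+5$. If
$f$ is odd then $\Pi_kf\Pi_k=0$, because all elements of $E_k$ have the parity of $k$.
The operator $J$ is Hermitian and block-diagonal, with $\|J_{kk}\|\le\jp k^\alpha$.
Hence, by Cauchy's estimates,
\[
|\widehat\Pc(l)|\lesssim\|\widehat V(l)\|_{H^{s+5}}+\|\widehat W(l)\|_{H^{s+5}}
\lesssim e^{-3\sigma|l|/4}\sup_{\T^d_{3\sigma/4}}
\big(\|V\|_{H^{s+5}}+\|W\|_{H^{s+5}}\big)\,.
\]
Thus $\Pc\in\B_{2r}$, and Theorem \ref{thm:sphere} gives all the assertions, with
$Z\in\Lc(H^s,H^{s+\beta})$. Lemma \ref{lem:order} improves $\beta$ to $1-\alpha$.
\end{proof}

\begin{remark}[Decay norms]\label{rem:decay}
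The general statements \cite[Theorems 3.1 and 3.2]{FG} are also covered. They are
formulated with a space-time version of the norm
\[
\nu(B)^2:=\sum_{h\ge0}\jp h^{2s}\sup_{|k-k'|=h}\|B_{kk'}\|^2\,.
\]
As $\ell^2(\Z)$ with the weight $\jp h^s$ is a convolution algebra, we have
$\nu(BB')\lesssim\nu(B)\nu(B')$, and $\nu$ controls the norm of $\Lc(H^\rho)$ for
$|\rho|\le s$. Replace the first term of \eqref{normB} by the stronger norm
$\nu(\D^{-\alpha}B)+\nu(B\D^{-\alpha})$. A perturbation as in \cite{FG} is the sum of a
term of order $\alpha$ without diagonal blocks and a term of order $-\beta$. It lies in
the new space $\B_{2r}$ once its width of analyticity is halved.

Properties \eqref{blockdiag} and \eqref{gain} persist, and \eqref{gap} gives, block by
block,
\[
\nu(\D^{1-\alpha}X^{\rm o})+\nu(X^{\rm o}\D^{1-\alpha})\lesssim\nA X\,.
\]
Since $XB=X^{\rm d}B+(X^{\rm o}\D^\alpha)(\D^{-\alpha}B)$ and $\alpha\le1-\alpha$,
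Lemma \ref{lem:product} persists as well. The proof of Theorem \ref{thm:redu} therefore
applies unchanged. Now $\nu(\D^\beta X)+\nu(X\D^\beta)\lesssim\nA X$, so (ii) and (iii)
give the decay estimates of \cite[Theorem 3.1]{FG} on a quarter of the original strip,
with constants which also depend on its width.
\end{remark}

\section{The homological equation}\label{sec:homo}

For $\om\in\Oc$ and $Z$ in normal form we define
\[
LX:=-\ii\om\cdot\pa_\vphi X+[\Delta+Z,X]\,.
\]
This operator maps $\A_r$ to $\B_0$, acts on each Fourier mode separately, and
annihilates $\Id$. It satisfies
\begin{equation}\label{rules}
L(XX')=(LX)X'+X(LX')\,,\quad(LX)^*=-L(X^*)\,,\quad\Diag LX=[Z,\Diag X]\,.
\end{equation}
Let $\mu_{k,1}\le\mu_{k,2}\le\dots$ be the eigenvalues of $Z_{kk}$. In an orthonormal
basis of common eigenvectors of $\Delta$ and $Z$, the operator $L$ multiplies the
entries of $\widehat X(l)$ by the divisors
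\[
\Omega:=\om\cdot l-\lambda_k+\lambda_{k'}+\mu_{k,j}-\mu_{k',j'}\,.
\]
Given $0<\gamma\le1/2$, we call the pair $(\om,Z)$ \emph{non-resonant} if
\begin{equation}\label{melnikov}
|\Omega|\ge\eta_l:=\gamma\jp l^{-\tau}\qquad
\text{for all $l,k,k',j,j'$ such that $l\ne0$ or $k\ne k'$.}
\end{equation}

\subsection{Control of the small divisors}
The following count is the standard one, as in \cite{FG}.

\begin{lemma}\label{lem:measure}
Let $Z:\Oc\to\B$ be in normal form, with $|Z|^{\gamma,\Oc}\le\gamma/4$. The set
$\Oc_\infty$ of those $\om$ for which $(\om,Z(\om))$ is non-resonant is closed, and
$\meas(\Oc\setminus\Oc_\infty)\lesssim\gamma$.
\end{lemma}

\begin{proof}
By the min-max principle, $\mu_{k,j}$ is $\frac14$-Lipschitz in $\om$ and
$|\mu_{k,j}|\le\frac\gamma4\jp k^{-\beta}$. So $\Oc_\infty$ is closed, and
\eqref{melnikov} always holds for $l=0$, by \eqref{gap}. Let $l\ne0$. On each line
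parallel to $l$, the difference quotients of $\Omega$ are at least
$|l|-\frac12\ge\frac12$. By Fubini's theorem, each single inequality in
\eqref{melnikov} fails on a set of measure $\lesssim\eta_l$.

Discard the $\om$ such that $|\om\cdot l|<2\gamma\jp l^{-d-1}$ for some $l\ne0$. They
form a set of measure $\lesssim\gamma$. For the other $\om$, suppose that
$|\Omega|<\eta_l$. If $k=k'$, this forces $\jp k^\beta\le\jp l^{d+1}$. If $k\ne k'$, it
forces $k+k'\lesssim\jp l$, by \eqref{gap}. For a given $l$, the number of quadruples
$(k,j,k',j')$ to be considered is therefore $\lesssim\jp l^{2n(d+1)/\beta}$. By
\eqref{parameters},
$\sum_l\eta_l\jp l^{2n(d+1)/\beta}=\gamma\sum_l\jp l^{-d-1}\lesssim\gamma$.
\end{proof}

\subsection{Resolution of the homological equation}

\begin{lemma}[Homological equation]\label{lem:homo}
For every $\om\in\Oc$ and every $Z$ in normal form with $|Z|\le1$, there is a linear
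map $G=G(\om,Z):\B_{2r}\to\A_r$ such that $\Diag GY=0$ and
\begin{equation}\label{Gbounds}
\begin{aligned}
\nA{GY}_r&\lesssim\gamma^{-1}|Y|_{2r}\,,\\
\nA{G(\om,Z)Y-G(\om',Z')Y}_r&\lesssim
\gamma^{-2}\big(|\om-\om'|+|Z-Z'|\big)|Y|_{2r}\,.
\end{aligned}
\end{equation}
If $(\om,Z)$ is non-resonant, then $LGY=Y^\perp$.
\end{lemma}

\begin{proof}
Fix $l$, and write $\eta:=\eta_l$ and $\theta:=|\om-\om'|+|Z-Z'|$. Primes refer to the
pair $(\om',Z')$. A function $f\in H^2(\R)$ has the form
$f(x)=\int\check f(t)e^{\ii tx}dt$, where $\int\jp t|\check f(t)|dt<\infty$ by the
Cauchy--Schwarz inequality. For $B\in\B$ define, block by block,
\[
M_fB:=\int_\R\check f(t)\,e^{\ii t\om\cdot l/\eta}\,
e^{\ii t(\Delta+Z)/\eta}\,B\,e^{-\ii t(\Delta+Z)/\eta}\,dt\,.
\]
In the basis used above, $M_f$ multiplies the entries of $B$ by $f(\Omega/\eta)$. The
operators $e^{\ii t(\Delta+Z)}=e^{\ii t\Delta}e^{\ii tZ}$ are unitary and
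block-diagonal, and $\|e^{\ii tZ}-e^{\ii tZ'}\|\le|t|\,\|Z-Z'\|$. Hence, by
\eqref{blockdiag},
\begin{equation}\label{Mf}
|M_fB|\le C_f|B|\,,\qquad|M_fB-M_f'B|\le C_f\jp l\eta^{-1}\theta\,|B|\,.
\end{equation}

Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and let $g(x):=(1-\chi(x))/x$.
Both functions belong to $H^2(\R)$. Take for $B$ the $l$-th Fourier coefficient of
$Y^\perp$, and define that of $GY$ to be $S:=\eta^{-1}M_gB$. Then $\Diag GY=0$. The
identity $xg(x)=1-\chi(x)$ reads
\begin{equation}\label{homoeq}
(\om\cdot l)S+[\Delta,S]+[Z,S]=B-M_\chi B\,.
\end{equation}
If $(\om,Z)$ is non-resonant then $M_\chi B=0$, so $LGY=Y^\perp$. For any pair,
\eqref{Mf} bounds $|S|$ and $|S-S'|$, and \eqref{homoeq} then bounds $|[\Delta,S]|$ and
$|[\Delta,S-S']|$. This gives
\[
\nA S\lesssim\jp l\eta^{-1}|B|\,,\qquad
\nA{S-S'}\lesssim\jp l^2\eta^{-2}\theta\,|B|\,.
\]
Since $\jp l^2\eta^{-2}=\gamma^{-2}\jp l^r$, summing over $l$ yields \eqref{Gbounds}.
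\end{proof}

\section{The fixed point scheme}\label{sec:fixed}

In this section $P$, $\gamma$ and $\kappa$ are as in Theorem \ref{thm:redu}.

\subsection{Strategy}
The left-hand side of \eqref{conj} is
\[
E:=LU+(P-Z)U\,,
\]
which belongs to $\B_0$ if $U\in\Id+\A_r$. We look for $U$ such that
\begin{equation}\label{ansatz}
U=\Id+Q+T_UX\,,
\end{equation}
where $X\in\A_r$, and $Q\in\A$ is block-diagonal and independent of $\vphi$. The
Leibniz rule in \eqref{rules}, applied to each term of the paraproduct, gives
\[
LU=[Z,Q]+T_{LU}X+T_U(LX)\,.
\]
By the definition of $R$, and since $Z$ does not depend on $\vphi$,
\[
(P-Z)U=(P-Z)(\Id+Q)+T_{(P-Z)U}X+R(P,U,X)\,.
\]
Adding these two lines, we find that \eqref{ansatz} implies
\begin{equation}\label{key}
E-T_EX=T_U(LX)+P-Z+PQ-QZ+R(P,U,X)\,.
\end{equation}
If $X$ is small and the right-hand side vanishes, then $E=0$. The advantage over
\eqref{conj} is that all the terms following $T_U(LX)$ lie in $\B_{2r}$, so that we can
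solve for $X\in\A_r$ with Lemma \ref{lem:homo}.

That lemma needs $Z$ to be Hermitian. For this reason we cancel the right-hand side of
\eqref{key} only up to an anti-Hermitian constant. We use $Q$ to impose
$\Diag(U^*U)=\Id$, and the symmetry of $P$ then forces the constant to vanish, as with
the modifying terms of Moser \cite{Mos}.

\subsection{The contraction}
The unknown is a pair $w=(A,Y)\in\A_r\times\B_{2r}$, with the norm
$\|w\|_*:=\nA A_r+\gamma^{-1}|Y|_{2r}$. Given $\om\in\Oc$ and $\|w\|_*\le1$, we define
successively
\begin{equation}\label{defs}
\begin{aligned}
Z&:=\tfrac12\Diag(Y+Y^*)\,,&\qquad X&:=-G(\om,Z)Y\,,\\
F&:=X+A\,,&Q&:=-\Diag\big(T_FX+\tfrac12F^*F\big)\,,
\end{aligned}
\end{equation}
and we consider the system
\begin{equation}\label{system}
\begin{aligned}
A&=Q+T_FX\,,\\
Y&=P+PQ-QZ+R(P,\Id+F,X)-T_F(Y^\perp)\,.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:fixed}
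If $\kappa_0$ is small enough, then for every $\om\in\Oc$ the system \eqref{system} has
a unique solution with $\|w\|_*\le2\kappa$. It satisfies
$\nA X_r^{\gamma,\Oc}+\nA F_r^{\gamma,\Oc}+\gamma^{-1}|Z|^{\gamma,\Oc}\lesssim\kappa$.
\end{proposition}

\begin{proof}
Write \eqref{system} as $w=(0,P)+\mathcal N(\om,w)$. Let $w,w'$ lie in the ball of
radius $2\kappa$, let $\om,\om'\in\Oc$, and put
$\theta:=\|w-w'\|_*+\kappa\gamma^{-1}|\om-\om'|$. By \eqref{Gbounds}, each of
\[
X,\ F\in\A_r\,,\qquad\gamma^{-1}P,\ \gamma^{-1}Y,\ \gamma^{-1}Z\in\B_{2r}
\]
has norm $\lesssim\kappa$, and changes by $\lesssim\theta$ when $(\om,w)$ is replaced
by $(\om',w')$. The first component of $\mathcal N$, and $\gamma^{-1}$ times the
second, are sums of real-multilinear expressions of degree two or three in these five
quantities. These expressions are bounded, with values in $\A_r$ and $\B_{2r}$
respectively, by Lemmata \ref{lem:product} and \ref{lem:para}. (For $PQ$ and $QZ$,
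recall that $Q$ does not depend on $\vphi$.) Consequently
\[
\|\mathcal N(\om,w)\|_*\lesssim\kappa^2\,,\qquad
\|\mathcal N(\om,w)-\mathcal N(\om',w')\|_*\lesssim\kappa\theta\,.
\]
Since $\|(0,P)\|_*\le\kappa$, for small $\kappa_0$ the map
$w\mapsto(0,P)+\mathcal N(\om,w)$ is a contraction of the ball. Its fixed points $w,w'$
at $\om,\om'$ satisfy $\|w-w'\|_*\le\kappa\gamma^{-1}|\om-\om'|+C\kappa\theta$. Hence
$\theta\lesssim\kappa\gamma^{-1}|\om-\om'|$, which gives the Lipschitz bounds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:redu}}
Take the solution given by Proposition \ref{prop:fixed} and set $U:=\Id+F$. The
proposition gives (ii), and also (iii) by a Neumann series. Lemma \ref{lem:measure}
provides a set $\Oc_\infty$ satisfying (i). From now on $\om\in\Oc_\infty$.

The first equation of \eqref{system} is \eqref{ansatz}. Together with $\Diag X=0$ and
the definition of $Q$, it gives $\Diag F=-\frac12\Diag(F^*F)$. Therefore
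\begin{equation}\label{normalization}
\Diag(U^*U)=\Id\,.
\end{equation}
By Lemma \ref{lem:homo} we have $LX=-Y^\perp$, so
$T_U(LX)=-Y^\perp-T_F(Y^\perp)$. Inserting this and the second equation of
\eqref{system} in \eqref{key}, we obtain
\begin{equation}\label{error}
E=T_EX+N\,,\qquad N:=\Diag Y-Z=-N^*\,.
\end{equation}
Since $P-Z$ is Hermitian, \eqref{rules} gives
\begin{equation}\label{symmetry}
U^*E-E^*U=L(U^*U)\,.
\end{equation}
By \eqref{rules} and \eqref{normalization}, $\Diag L(U^*U)=0$. So the operator
\[
\Diag(U^*E)=N+\Diag(T_EX+F^*E)
\]
is Hermitian. Taking its anti-Hermitian part, we get
$|N|\le|T_EX+F^*E|_0\lesssim\kappa|E|_0$. Then \eqref{error} yields
$|E|_0\lesssim\kappa|E|_0$. For small $\kappa_0$ this means $E=0$, which is
\eqref{conj}.

Finally, \eqref{symmetry} now reads $L(U^*U)=0$. By \eqref{melnikov} and
\eqref{normalization}, $U^*U=\Diag(U^*U)=\Id$. As $U(\vphi)$ is invertible, it is
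unitary for real $\vphi$. \qed

\appendix
\section{Technical Lemmata}\label{app}

This appendix concerns only \eqref{LS}, so $n=2$. We prove that $Z$ gains $1-\alpha$
derivatives, and we justify Remark \ref{rem:statement}(b). Let
\[
\Gamma_k:=\sum_{k'\ne k}(\lambda_k-\lambda_{k'})^{-1}\Pi_{k'}\,,
\qquad\text{so that}\quad\|\Gamma_k\|\le2\jp k^{-1}\,.
\]
The cancellation in the next lemma is classical in the study of eigenvalue clusters
\cite{Wei,Gui}, where it comes from Egorov's theorem. We give a direct proof.

\begin{lemma}\label{lem:cancel}
If $\|W\|_{C^4(\Sp^2)}\le1$, then $\|[J,W]\|\lesssim1$ and
$\|\Pi_kW\Gamma_kW\Pi_k\|\lesssim\jp k^{-2}$.
\end{lemma}

\begin{proof}
Extend $W$ to a $C^4$ function supported in $(-\pi,\pi)^3$. Then
$W=\sum_{\xi\in\Z^3}c_\xi e^{\ii\xi\cdot x}$ on $\Sp^2$, with
$\sum\jp\xi^2|c_\xi|\lesssim1$. For $B\in\Lc(H^1,L^2)$ we have
\[
[B,e^{\ii\xi\cdot x}]=\ii\int_0^1e^{\ii(1-t)\xi\cdot x}\,[B,\xi\cdot x]\,
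e^{\ii t\xi\cdot x}\,dt\,,
\]
and therefore
\begin{equation}\label{coordinates}
\|[B,W]\|_{\Lc(L^2,H^q)}\lesssim\max_{a=1,2,3}\|[B,x_a]\|_{\Lc(L^2,H^q)}\,,
\qquad q=0,1\,.
\end{equation}
Multiplication by $x_a$ changes the azimuthal number by at most one, and maps $E_k$
into $E_{k-1}\oplus E_{k+1}$. So $[J,x_a]$ and $y_a:=[\D,x_a]$ are bounded on $L^2$. By
\eqref{coordinates}, so are $[J,W]$ and $[\D,W]$.

Write $B_t:=e^{\ii t\D}Be^{-\ii t\D}$. The same mapping property gives $[\D,y_a]=x_a$
and $(x_a)_t=x_a\cos t+\ii y_a\sin t$. Let $\Lambda:=\D-\frac12$. Since
$\Lambda^2=\frac14-\Delta$, the operator $2\Lambda y_a=x_a-[\Delta,x_a]$ is a
differential operator of order one. Hence
\[
\Lambda[y_a,W]=[\Lambda y_a,W]-[\D,W]y_a
\]
is bounded on $L^2$. It follows that $[W_t,x_a]=\ii\sin t\,([y_a,W])_t$ is bounded from
$L^2$ to $H^1$, uniformly in $t$. By \eqref{coordinates} the same holds for $[W_t,W]$,
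so
\begin{equation}\label{egorov}
\|\Pi_k[W,W_t]\Pi_k\|\lesssim\jp k^{-1}\,.
\end{equation}

For $h\ge-k$, $h\ne0$, we have
$(\lambda_{k+h}-\lambda_k)^{-1}=(2k+1)^{-1}\big(h^{-1}-(2k+1+h)^{-1}\big)$. Thus
$\Gamma_k=-(2k+1)^{-1}\sum_hh^{-1}\Pi_{k+h}+O(\jp k^{-2})$ in $\Lc(L^2)$. Finally, the
identity $h^{-1}=\pi^{-1}\int_0^\pi(\pi-t)\sin(ht)\,dt$ gives
\[
\sum_hh^{-1}\,\Pi_kW\Pi_{k+h}W\Pi_k
=\frac1{2\pi\ii}\int_0^\pi(\pi-t)\,\Pi_k[W,W_t]\Pi_k\,dt\,,
\]
and \eqref{egorov} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:order}
Let $P=\eps\Pc$, with $\Pc$ as in Theorem \ref{thm:main}, and let $U,Z$ be given by
Theorem \ref{thm:redu} at some $\om\in\Oc_\infty$. Then
$\|Z_{kk}\|=O(\jp k^{\alpha-1})$.
\end{lemma}

\begin{proof}
All the bounds below are uniform in $\vphi\in\T^d$. By \eqref{conj},
$(\Diag U)Z=\Diag(PU)$. Since $\Diag U$ is close to $\Id$, it suffices to estimate
$(PU)_{kk}$. As $P^{\rm d}=0$,
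\[
(PU)_{kk}=\Pi_kPU^{\rm o}\Pi_k=\Pi_kP\,\Gamma_k[\Delta,U]\Pi_k\,.
\]
By \eqref{conj} and \eqref{gain}, the operator
$[\Delta,U]+PU^{\rm d}=\ii\om\cdot\pa_\vphi U+UZ-PU^{\rm o}$ is bounded on $L^2$. Since
$\|\Pi_kP\|=O(\jp k^\alpha)$, we get
\[
(PU)_{kk}=-\Pi_kP\,\Gamma_kP\,\Pi_k\,U_{kk}+O(\jp k^{\alpha-1})\,.
\]
Lemma \ref{lem:cancel} applies because $H^{s+5}(\Sp^2)\subset C^4(\Sp^2)$. It shows
first that $P$ differs from each of $\eps JW$ and $\eps WJ$ by a bounded operator, and
then that
\[
\Pi_kP\,\Gamma_kP\,\Pi_k=\eps^2J\,\Pi_kW\Gamma_kW\Pi_k\,J+O(\jp k^{\alpha-1})
=O(\jp k^{\alpha-1})\,.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:constant}
Take $d=1$, $W=0$ and $V=4\sqrt3\,x_3\cos2\vphi$. Suppose that the conclusions of
Theorem \ref{thm:main} hold at $\om$ with $C_\star=1$, and put
$\eta:=\eps^{1-\delta}$. Let $e_0\in E_0$ and $e_1:=\sqrt3\,x_3e_0\in E_1$ be unit
vectors, and let $\eps Ze_0=\mu e_0$. The function $f(\vphi):=\Psi(\vphi)^{-1}e_0$
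satisfies $\|f-e_0\|\le\eta$ and
\[
\ii\om\pa_\vphi f+\mu f=\Delta f+\eps Vf\,.
\]
The component of this equation along $e_0$, averaged in $\vphi$, gives
$\mu=O(\eps\eta)$. Its component along $e^{2\ii\vphi}e_1$ gives
$(2-2\om+\mu)c=\eps(2+O(\eta))$, where $c$ is the corresponding coefficient of $f$.
Since $|c|\le\eta$, we obtain $|\om-1|\ge(1-o(1))\eps^\delta$. The excluded frequencies
thus have measure at least $(2-o(1))\eps^\delta$, which is incompatible with
\eqref{measure} for small $\eps$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS1} T.~Alazard and C.~Shao,
\emph{KAM via standard fixed point theorems}, arXiv:2312.13971.

\bibitem{AS2} T.~Alazard and C.~Shao,
\emph{Paracomposition operators and paradifferential reducibility}, arXiv:2410.17211.

\bibitem{BBM} P.~Baldi, M.~Berti and R.~Montalto,
\emph{KAM for quasi-linear and fully nonlinear forced perturbations of Airy equation},
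Math. Ann. \textbf{359} (2014), 471--536.

\bibitem{BG} D.~Bambusi and S.~Graffi,
\emph{Time quasi-periodic unbounded perturbations of Schr\"odinger operators and KAM
methods}, Comm. Math. Phys. \textbf{219} (2001), 465--480.

\bibitem{BDM} R.~Bhatia, C.~Davis and A.~McIntosh,
\emph{Perturbation of spectral subspaces and solution of linear operator equations},
Linear Algebra Appl. \textbf{52/53} (1983), 45--67.

\bibitem{Bony} J.-M.~Bony,
\emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux
d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14}
(1981), 209--246.

\bibitem{Del} J.-M.~Delort,
\emph{Periodic solutions of nonlinear Schr\"odinger equations: a paradifferential
approach}, Anal. PDE \textbf{4} (2011), 639--676.

\bibitem{DLS} P.~Duclos, O.~Lev and P.~\v{S}\v{t}ov\'{\i}\v{c}ek,
\emph{On the energy growth of some periodically driven quantum systems with shrinking
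gaps in the spectrum}, arXiv:0710.2331.

\bibitem{DLSV} P.~Duclos, O.~Lev, P.~\v{S}\v{t}ov\'{\i}\v{c}ek and M.~Vittot,
\emph{Weakly regular Floquet Hamiltonians with pure point spectrum},
Rev. Math. Phys. \textbf{14} (2002), 531--568.

\bibitem{EK} L.~H.~Eliasson and S.~B.~Kuksin,
\emph{On reducibility of Schr\"odinger equations with quasiperiodic in time
potentials}, Comm. Math. Phys. \textbf{286} (2009), 125--135.

\bibitem{FG} R.~Feola and B.~Gr\'ebert,
\emph{Reducibility of Schr\"odinger equation on the sphere}, arXiv:1905.11964.
(Our comments and numbering refer to the arXiv text.)

\bibitem{FGN} R.~Feola, B.~Gr\'ebert and T.~Nguyen,
\emph{Reducibility of Schr\"odinger equation on a Zoll manifold with unbounded
potential}, arXiv:1910.10657.

\bibitem{GP} B.~Gr\'ebert and E.~Paturel,
\emph{On reducibility of quantum harmonic oscillator on $\R^d$ with quasiperiodic in
time potential}, Ann. Fac. Sci. Toulouse Math. \textbf{28} (2019), 977--1014.

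\bibitem{Gui} V.~Guillemin,
\emph{Some spectral results for the Laplace operator with potential on the
$n$-sphere}, Adv. Math. \textbf{27} (1978), 273--286.

\bibitem{Hor} L.~H\"ormander,
\emph{The Nash--Moser theorem and paradifferential operators}, in Analysis, et cetera,
Academic Press, 1990, 429--449.

\bibitem{Kuk} S.~B.~Kuksin,
\emph{Nearly integrable infinite-dimensional Hamiltonian systems}, Lecture Notes in
Math. \textbf{1556}, Springer, 1993.

\bibitem{Mos} J.~Moser,
\emph{Convergent series expansions for quasi-periodic motions}, Math. Ann.
\textbf{169} (1967), 136--176.

\bibitem{Pos} J.~P\"oschel,
\emph{A KAM-theorem for some nonlinear partial differential equations}, Ann. Scuola
Norm. Sup. Pisa Cl. Sci. \textbf{23} (1996), 119--148.

\bibitem{Wei} A.~Weinstein,
\emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke
Math. J. \textbf{44} (1977), 883--892.

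\end{thebibliography}

\end{document}
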